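\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\newcommand{\triv}{\chi_{\mathrm{triv}}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\setcounter{tocdepth}{2}

\title[Optimal bounds for weighted homogeneous exponential sums]{Optimal bounds for exponential sums of weighted homogeneous polynomials with isolated singularities}
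\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Yasuda proved Igusa's conjecture on exponential sums for a weighted homogeneous polynomial $f$ with an isolated singularity, under a condition on the weights $w$ and the degree $d$, at primes that are large in terms of $f$. In this paper we give a bound that holds for every modulus and is uniform in $f$. The normalized sum modulo $N$ is at most $C(w,d)(N/\gcd(N,\Delta_f))^{-|w|/d}$, where $\Delta_f$ is a reduced discriminant. There is no factor $N^\varepsilon$, and the constant is $1$, which is optimal, if the prime factors of $N$ are large in terms of $w$ and $d$. In the case of good reduction we evaluate the sums over any non-archimedean local field and decide which candidate poles of Igusa's local zeta functions occur. We also prove the conjecture of Nguyen and Yasuda on the weights.
\end{abstract}
\maketitle
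\tableofcontents

\section{Introduction}

\subsection{Background}
For $f\in\ZZ[x_1,\dots,x_n]$, a positive integer $N$ and an integer $a$ prime to $N$, put
\[
E_f(a/N)=N^{-n}\sum_{x\in(\ZZ/N\ZZ)^n}\exp\Big(\frac{2\pi i\,af(x)}{N}\Big).
\]
By the Chinese remainder theorem, this is a product of sums $E_f(a_p/p^m)$ with $p\nmid a_p$, one for each $p^m\,\|\,N$. These factors are $p$-adic integrals.

More generally, let $L$ be a non-archimedean local field of any characteristic. Write $\cO$ for its ring of integers, $\varpi$ for a uniformizer, $\FF_q$ for the residue field and $p$ for the characteristic of $\FF_q$. Put $|z|=q^{-\ord z}$ and $\ac(z)=z\varpi^{-\ord z}$. Fix an additive character $\psi$ of $L$ that is trivial on $\cO$ but not on $\varpi^{-1}\cO$; on $\QQ_p$ we take the standard one. For $f\in\cO[x_1,\dots,x_n]$, a subset $Y\subset\FF_q^n$ and a character $\chi$ of $\cO^\times$, set
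\[
E_{f,Y}(z)=\int_{\bar x\in Y}\psi(zf(x))\,|dx|,\qquad
\cZ_{f,Y,\chi}(s)=\int_{\bar x\in Y}\chi(\ac f(x))\,|f(x)|^s\,|dx|.
\]
Here $x$ runs through $\cO^n$, which has volume $1$, and a bar denotes reduction modulo $\varpi$. We omit $Y$ when $Y=\FF_q^n$. For fixed $L$, the decay of $E_{f,Y}$ is governed by the poles of the local zeta functions $\cZ_{f,Y,\chi}$. Igusa's conjecture asks for bounds that are uniform in $p$ (see \cite{Igusa,DenefBour,CMN}).

Suppose that $f\in\ZZ[x_1,\dots,x_n]$ is homogeneous of degree $d$ for positive integer weights $w=(w_1,\dots,w_n)$ and has an isolated singularity. Put $|w|=\sum_iw_i$. For coprime weights, Nguyen and Yasuda \cite[Main Theorem 2]{NY} proved that
\begin{equation}\label{eq:NY}
|E_{f,Y}(z)|\le c(w,d)\,|z|^{-|w|/d}\qquad(p>M(f),\ z\in\QQ_p,\ \ord z\le-2),
\end{equation}
provided that
\[
d\ge\kappa(w):=\max_{\emptyset\ne J\subsetneq\{1,\dots,n\},\ j\notin J}\lcm\big(\gcd(w_i)_{i\in J},w_j\big).
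\]
This condition can fail: $x^2y+y^3z+z^4x$ has $w=(9,7,4)$, $d=25$ and $\kappa(w)=63$.

Even when the condition holds, two things prevent \eqref{eq:NY} from giving the best bound for a general modulus. The constant $c(w,d)$ is lost once for each prime factor of $N$. Moreover, nothing is said about the primes $p\le M(f)$, which vary with $f$. The aim of this paper is to remove both defects.

\subsection{Main results}
Fix $w\in\NN_{>0}^n$ and $d\in\NN_{>0}$, and put
\[
\alpha_i=w_i/d,\qquad\alpha=|w|/d.
\]
We say that a polynomial over a field $\mathsf F$ has an \emph{isolated critical point} if the set of common zeros of its partial derivatives in $\overline{\mathsf F}{}^n$ is $\{0\}$. For a weighted homogeneous polynomial in characteristic zero, this means that the singular locus of the hypersurface is the origin.

Let $f\in\ZZ[x_1,\dots,x_n]$ be $w$-homogeneous of degree $d$, with an isolated critical point over $\CC$. Its \emph{reduced discriminant} $\Delta_f$ is the least positive integer such that, for some $r$,
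\[
\Delta_f\,x_i^r\in(\partial_1f,\dots,\partial_nf)\subset\ZZ[x_1,\dots,x_n]\qquad(1\le i\le n).
\]
It exists by the Nullstellensatz. By Nakayama's lemma in each degree, $p\nmid\Delta_f$ if and only if $f\bmod p$ has an isolated critical point. If all weights are $1$, then $\Delta_f$ divides the resultant of the partial derivatives.

\begin{maintheorem}\label{mthm1}
There are constants $C$ and $M$, depending only on $w$ and $d$, such that the following holds for every $f$ as above.
\begin{enumerate}
\item For all $N\ge1$ and all $a$ prime to $N$,
\[
|E_f(a/N)|\le C\Big(\frac{N}{\gcd(N,\Delta_f)}\Big)^{-\alpha}.
\]
If all prime factors of $N$ exceed $M$, then $C$ can be replaced by $1$.
\item If $p>M$, $Y\subset\FF_p^n$ and $z\in\QQ_p$ satisfies $\ord(\Delta_fz)\le-2$, then
\[
|E_{f,Y}(z)|\le|\Delta_fz|^{-\alpha}.
\]
\end{enumerate}
\end{maintheorem}

The primes above $M$ are allowed to divide $\Delta_f$. The power of $N$, the power of $\gcd(N,\Delta_f)$ and the constant $1$ are best possible for every $(w,d)$ (Example \ref{ex:sharp}). The constant $C$ cannot be chosen to depend on $n$ alone (Example \ref{ex:stechkin}). Our proof does not make $M$ explicit, and we do not claim that the bound is sharp for each individual $f$ at a prime dividing $\Delta_f$.

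In the case of good reduction everything is explicit. For an integer $k\ge0$, put
\[
J_k=\{i\mid k\alpha_i\in\ZZ\},\qquad n_k=\#J_k,\qquad b_k=\sum_{i=1}^n\lceil k\alpha_i\rceil,
\]
and let $f_k$ be obtained from $f$ by setting $x_i=0$ for $i\notin J_k$.

\begin{maintheorem}\label{mthm2}
Let $L$ be any non-archimedean local field. Let $f\in\cO[x_1,\dots,x_n]$ be $w$-homogeneous of degree $d$, and suppose that $\bar f$ has an isolated critical point. Let $\ord z=-k-1$ with $k\ge0$, and define a non-trivial character of $\FF_q$ by $\Psi(\bar u)=\psi(z\varpi^ku)$. Then
\begin{equation}\label{eq:exact}
E_f(z)=q^{-b_k-n_k}\sum_{u\in\FF_q^{J_k}}\Psi\big(\bar f_k(u)\big),
\end{equation}
where the sum is $1$ if $J_k=\emptyset$. Moreover,
\begin{equation}\label{eq:const}
|E_f(z)|\le c(q)\,|z|^{-\alpha},\qquad
c(q)=\prod_{\alpha_i<1/2}\max\Big\{1,\Big(\frac1{\alpha_i}-1\Big)q^{\alpha_i-1/2}\Big\},
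\end{equation}
and $c(q)=1$ if $q\ge55\,(d/\min_iw_i-1)^2$.

Suppose that $k\ge1$. Then $E_{f,Y}(z)$ equals $E_f(z)$ if $0\in Y$, and it vanishes otherwise. Also, $E_{f+h,\{0\}}(z)=E_f(z)$ for every $h\in\cO[x_1,\dots,x_n]$ whose monomials have $w$-degree greater than $d$.
\end{maintheorem}

In particular, \eqref{eq:NY} holds with no condition on $\kappa(w)$, at every prime not dividing $\Delta_f$. The value $c(q)$ is attained by Fermat polynomials over suitable fields (Example \ref{ex:sharp}).

For large $p$, \cite[Main Theorem 1]{NY} shows that the non-trivial poles of $\cZ_{f,Y,\chi}$ have real part $-\alpha$, and that there are none unless the order $d(\chi)$ of $\chi$ divides $d$. We determine when they occur. Recall that the monodromy eigenvalues of a complex weighted homogeneous isolated singularity depend only on $(w,d)$ \cite{MO}.

\begin{maintheorem}\label{mthm3}
Let $L$ and $f$ be as in Main Theorem \ref{mthm2}.
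\begin{enumerate}
\item The function $(q^{s+1}-1)\cZ_{f,\triv}(s)$ has a pole.
\item Suppose that $p\nmid d$ and $\chi\ne\triv$. Then $\cZ_{f,\chi\circ N_{L'/L}}(s)$ has a pole for some finite unramified extension $L'/L$ if and only if $\chi$ is trivial on $1+\varpi\cO$ and $d(\chi)$ divides the order of a monodromy eigenvalue.
\end{enumerate}
All these poles are simple and have real part $-\alpha$.
\end{maintheorem}

Finally, we prove \cite[Conjecture 5.22]{NY}.

\begin{maintheorem}\label{mthm4}
Suppose that there is a $w$-homogeneous complex polynomial of degree $d$ with an isolated critical point. Let $e$ be a positive integer, and put $I=\{i\mid e\nmid w_i,\ e\nmid d-w_i\}$. Then
\[
\sum_{i\in I}\Big(\frac{w_i}e-\Big\lfloor\frac{w_i}e\Big\rfloor\Big)\ge\Big(\frac de+\Big\lfloor1-\frac de\Big\rfloor\Big)\sum_{i\in I}\frac{w_i}d .
\]
\end{maintheorem}

\subsection{Related works}
For a non-singular homogeneous form, Igusa \cite{Igusa} obtained $|E_f(a/p^m)|\le c_p\,p^{-mn/d}$, with $c_p=1$ when $p$ is large in terms of $f$ (see \cite[Section 3.1]{CN}). Cluckers and Nguyen \cite[Section 1]{CN} ask when the factor $N^\varepsilon$ can be dropped from such bounds, and how the constant depends on $f$. To our knowledge, the uniformity in $f$ of Main Theorem \ref{mthm1} is new even for homogeneous forms. Igusa's conjecture was proved for non-rational singularities in \cite{CMN} and for Newton non-degenerate polynomials in \cite{CaN}.

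The candidate poles for semi-weighted homogeneous singularities were studied in \cite{Zuniga} over arbitrary non-archimedean local fields, and in \cite{BBV} in the motivic setting. Sebag \cite{Sebag} treated the weighted homogeneous case by computing jet schemes. Formula \eqref{eq:exact} is close to Campesato's computation \cite{Camp} of a real motivic zeta function, which concerns convenient Newton non-degenerate weighted homogeneous polynomials. Main Theorem \ref{mthm3}(2) is Denef's holomorphy conjecture \cite[Conjecture 4.4.2]{DenefBour} for our polynomials, together with a converse. Deducing the non-triviality of twisted zeta functions from monodromy goes back to \cite{Denef93}.

\subsection{The strategy and outline of the paper}
We use no resolution of singularities. We cut $\cO^n\setminus\{0\}$ into weighted boxes, called cells, and show that all cells outside a single box around the origin contribute zero. With good reduction this is a form of Hensel's lemma, and the remaining box gives \eqref{eq:exact}. With bad reduction we use the flow of a vector field $\xi$ with $\xi f=p^{\ord\Delta_f}$. The integral over the remaining box is then no longer a sum over the residue field. We bound it by passing to characteristic $p$ and using jet polynomials, a method taken from \cite{NV,CN}.

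In both cases the final estimate needs an inequality between $b_k$ and the weights. We deduce it, together with Main Theorem \ref{mthm4}, from a computation with truncated exponentials modulo an auxiliary prime.

Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:weights} the inequalities for the weights. Good reduction is treated in Section \ref{sec:good} and arbitrary primes in Section \ref{sec:bad}.

\section{Settings and Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notations}
We assume throughout that, over some field, there is a $w$-homogeneous polynomial of degree $d$ with an isolated critical point. Such a polynomial involves every variable and has no linear term. Hence $0<\alpha_i<1$ for all $i$, and every monomial of $w$-degree $d$ has total degree between $2$ and $d$. For $J\subset\{1,\dots,n\}$ and $\gamma\in\QQ$, we put
\[
\alpha_J=\sum_{i\in J}\alpha_i,\qquad V_\gamma=\{i\mid\alpha_i=\gamma\},
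\]
and we write $\AA^J$ for the subspace $\{x_i=0\text{ for }i\notin J\}$.

The next lemma is standard; compare \cite[Lemmas 5.18 and 5.19]{NY}.

\begin{lem}\label{lem:restr}
Let $f$ be $w$-homogeneous of degree $d$ over a field.
\begin{enumerate}
\item Let $\gamma\ge1/2$. On $\AA^{V_\gamma}$, the derivative $\partial_jf$ is a linear form if $j\in V_{1-\gamma}$, and it vanishes otherwise.
\item If $f$ has an isolated critical point, then so does $f_k$, viewed on $\AA^{J_k}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The $w$-degree of $\partial_jf$ lies strictly between $0$ and $d$, and $2\gamma\ge1$.

(2) A monomial $x^\beta$ of $f$ satisfies $\sum_i\beta_ik\alpha_i=k\in\ZZ$. So it cannot have degree exactly one in the variables outside $J_k$. Thus $\partial_jf$ vanishes on $\AA^{J_k}$ for $j\notin J_k$, and every critical point of $f_k$ is one of $f$.
\end{proof}

Applying (1) to a polynomial with an isolated critical point gives
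\begin{equation}\label{eq:pair}
\#V_{1-\gamma}\ge\#V_\gamma\qquad(\gamma>1/2).
\end{equation}
Since $k\gamma\in\ZZ$ if and only if $k(1-\gamma)\in\ZZ$, it follows that
\begin{equation}\label{eq:defect}
\frac{n_k}2-\alpha_{J_k}=\sum_{\gamma>1/2,\ k\gamma\in\ZZ}\Big(\gamma-\frac12\Big)(\#V_{1-\gamma}-\#V_\gamma)\ \in\ \frac1{2d}\,\ZZ_{\ge0}.
\end{equation}

\begin{defn}
Extend $\ord$ to $\overline L$. The \emph{level} of a point $x$ is $\rho(x)=\min_i\ord(x_i)/\alpha_i$. For a real number $r$, put $B_r=\{x\in\cO^n\mid\rho(x)\ge r\}$. The \emph{cell} of $x\in\cO^n\setminus\{0\}$ is the set $x+\{y\in L^n\mid\rho(y)>\rho(x)\}$.
\end{defn}

We have $\vol B_r\le q^{-r\alpha}$ for all $r$, and $\vol B_k=q^{-b_k}$ for integers $k\ge0$. The cells form a countable partition of $\cO^n\setminus\{0\}$. Each cell lies in one residue class modulo $\varpi$, and the level is constant on it.

On a cell of level $\rho$ we use the \emph{normalized coordinates} $X_i=\tau^{-w_i}x_i$, where $\tau\in\overline L$ has $\ord\tau=\rho/d$. They are integral at all points of the cell, and their reduction is one and the same non-zero vector.

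\subsection{Exponential sums over finite fields}
Bounds of the following kind are due to Deligne and Katz for ordinary degrees (see \cite{Katz99}), and to Cluckers \cite[Theorem 7.4]{Cl} for weighted degrees. We need all characteristics and the exact constant, so we give a proof.

\begin{prop}\label{prop:finite}
Let $F\in\FF_q[x_1,\dots,x_r]$, $r\ge1$, be homogeneous of degree $d$ for positive integer weights $w'_1,\dots,w'_r$. Let $\Psi$ be a non-trivial character of $\FF_q$, and put $S=\sum_{x\in\FF_q^r}\Psi(F(x))$.
\begin{enumerate}
\item If the critical locus of $F$ has dimension at most $s$, where $s\ge0$, then $|S|\le c(r,d)\,q^{(r+s)/2}$.
\item If $F$ has an isolated critical point, then $|S|\le\mu\,q^{r/2}$, where $\mu=\prod_i(d/w'_i-1)$. Moreover, the reduced $\ell$-adic cohomology of $X=\{F=1\}$ over $\overline\FF_q$ is concentrated in degree $r-1$ and has dimension $\mu$.
\end{enumerate}
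\end{prop}
\begin{proof}
We may assume that $F\ne0$. We work over $\mathsf k=\overline\FF_q$, with coefficients $\Lambda=\ZZ/\ell^a$ or $\overline\QQ_\ell$, where $\ell\ne p$.

We first recall the contraction lemma \cite{Springer}: if $\GG_m$ acts on an affine space $\AA$ with positive weights and $K$ is an equivariant constructible complex, then $R\Gamma(\AA,K)\to K_0$ is an isomorphism. Indeed, one reduces to the case $K_0=0$. The pull-back of $K$ under the action map $\AA^1\times\AA\to\AA$ is then $j_!\Lambda\boxtimes K$, where $j:\GG_m\to\AA^1$ is the inclusion. This complex has no cohomology, and the action map has a section.

\emph{Step 1. The stalk at $0$ of the nearby cycles of $F$ is $R\Gamma(X,\Lambda)$, and inertia acts tamely on it.}
It suffices to treat finite $\Lambda$. Let $R$ be the henselization of $\mathsf k[y]$ at $0$. Let $K'$ be a finite extension of its fraction field that contains $y^{1/d}$. The valuation ring $R'$ of $K'$ is the henselization of $\mathsf k[u]$ at $0$, for a uniformizer $u$. Write $y^{1/d}=\epsilon u^b$ with $\epsilon$ a unit. Rescaling $x_i$ by $\epsilon^{w'_i}$ identifies the $R'$-scheme $\{F=y\}$ with $T\otimes_{\mathsf k[u]}R'$, where
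\[
T=\{F=u^{bd}\}\subset\AA^{r+1}.
\]
The scheme $T$ is stable under an action with positive weights, and $T[1/u]\simeq X\times\GG_m$. Let $T_{(0)}$ be the henselization of $T$ at the origin, and consider
\[
R\Gamma(X\times\GG_m,\Lambda)\longrightarrow R\Gamma(X\times\Spec K',\Lambda)\longrightarrow R\Gamma(T_{(0)}[1/u],\Lambda).
\]
The first map is an isomorphism by the K\"unneth formula. The composite is an isomorphism by the contraction lemma, applied to the direct image of $\Lambda$ from $T[1/u]$. So the second map is an isomorphism. In the limit over $K'$, it identifies the cohomology of the geometric generic fibre of $F$ with the stalk of the nearby cycles. Inertia acts on the former through $\mu_d(\mathsf k)$, whose order is prime to $p$.

\emph{Step 2. The cohomology of $X$.}
From now on $\Lambda=\overline\QQ_\ell$. The vanishing cycles of $F$, shifted by $r-1$, form a perverse sheaf \cite[Corollaire 4.6]{Illusie}, which is supported on the critical locus. By Step 1, $\widetilde H^i(X)=0$ unless $r-1-s\le i\le r-1$.

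In case (2), Deligne's Milnor formula \cite[Th\'eor\`eme 2.4]{SGA7} says that the dimension of the vanishing cycles plus their Swan conductor equals $\dim\mathsf k[x]/(\partial_1F,\dots,\partial_rF)=\mu$. The Swan conductor is zero by Step 1. This proves the assertion on $X$.

\emph{Step 3. The sum.}
Let $Q$ be the cone of $\Lambda\to RF_*\Lambda$ on $\AA^1$. The contraction lemma gives $Q_0=0$. Over $\GG_m$, the map $F$ becomes a product with fibre $X$ after the base change $t\mapsto t^d$, which is a Kummer covering composed with a universal homeomorphism. So $\mathcal H^i(Q)$ is the extension by zero of a sum of $\dim\widetilde H^i(X)$ Kummer sheaves.

Let $\cL$ be a non-trivial Artin--Schreier sheaf. Then $R\Gamma(\AA^1,\cL)=0$. For every Kummer sheaf $\mathcal K$, the complex $R\Gamma(\AA^1,j_!\mathcal K\otimes\cL)$ is a line in degree $1$; this is the cohomology of a Gauss sum \cite[Sommes trig., \S4]{SGA45}. Hence
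\[
\dim H^{i+1}(\AA^r,F^*\cL)=\dim\widetilde H^i(X).
\]
By Poincar\'e duality, $H^i_c(\AA^r,F^*\cL)=0$ for $i>r+s$. In case (2), only $H^r_c$ is non-zero, and it has dimension $\mu$. The eigenvalues of Frobenius on $H_c^i$ have absolute value at most $q^{i/2}$ \cite[Th\'eor\`eme 3.3.1]{WeilII}. The sum of the Betti numbers is bounded in terms of $r$ and $d$ \cite{Katz01}. The trace formula now gives both estimates.
\end{proof}

\subsection{The transfer principle for bounds}
We need a special case of a theorem of Cluckers, Gordon and Halupczok \cite[Theorem 3.1]{CGH}. For a local field $L$, let $\mathcal D_L$ be the set of additive characters that are trivial on $\varpi\cO$ and induce the standard character of $\FF_q$.

\begin{thm}[\cite{CGH}]\label{thm:transfer}
Let $\mathcal X$ be a definable set in the Denef--Pas language, and let $H$ be a motivic exponential function on $\mathcal X$. Let $c,b\in\NN$. There are constants $M'$ and $c'$ with the following property. Let $L$ and $L'$ be local fields with the same residue field $\FF_q$, of characteristic greater than $M'$. If $|H_{L,\psi'}(x)|\le c\,q^{-b}$ on $\mathcal D_L\times\mathcal X_L$, then $|H_{L',\psi'}(x)|\le c'q^{-b}$ on $\mathcal D_{L'}\times\mathcal X_{L'}$.
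\end{thm}

Motivic exponential functions form a ring. If $P$ is a polynomial whose coefficients are definable functions on $\mathcal X$, then $\int_{\cO^n}\psi'(P(u))\,|du|$ is such a function \cite{CL}.

\section{An inequality for the weights}\label{sec:weights}

The proof below adapts a device of Bhatt and Singh \cite{BS}: differentiating the first power of a polynomial that vanishes modulo a Frobenius power of the maximal ideal gives an element killed by the Jacobian ideal. We use divided powers instead of ordinary powers.

\begin{prop}\label{prop:weights}
Let $I\subset\{1,\dots,n\}$, and let $u_i\ge0$ be real numbers for $i\in I$. Suppose that $\sum_{i\in I}u_i\beta_i\ge1$ for every monomial $x^\beta$ of $w$-degree $d$ with $\sum_{j\notin I}\beta_j\le1$. Then $\sum_{i\in I}u_i\ge\alpha_I$.
\end{prop}
\begin{proof}
Consider the affine space over $\ZZ$ of $w$-homogeneous polynomials of degree $d$. Having an isolated critical point is a non-empty open condition on it. So we can choose $f\in\ZZ[x]$ with an isolated critical point over $\CC$. Let $r$ be as in the definition of $\Delta_f$, and let $\ell\nmid\Delta_f$ be a prime.

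Put $y=(x_i)_{i\in I}$. Let $g$ and $g_j$, for $j\notin I$, be the images of $f$ and $\partial_jf$ in $\FF_\ell[y]$ under the map that sends the other variables to zero. The ideal
\[
\mathfrak a=(\partial_ig,\ g_j\mid i\in I,\ j\notin I)
\]
contains $y_i^r$ for all $i\in I$. Every monomial of $g$ or of a $g_j$ has $u$-degree at least $1$ and $w$-degree at most $d$.

The derivations $\partial_i$ act on $A=\FF_\ell[y]/(y_i^\ell\mid i\in I)$. Write $g=\sum_\beta T_\beta$ as the sum of its terms, and define $g^{[k]}\in A$ by
\[
\sum_{k\ge0}g^{[k]}Z^k=\prod_\beta\ \sum_{a=0}^{\ell-1}\frac{(T_\beta Z)^a}{a!}.
\]
Each $T_\beta$ has total degree at least $2$, so $T_\beta^{\ell-1}\partial_iT_\beta=0$ in $A$. Therefore
\[
\partial_ig^{[k+1]}=g^{[k]}\,\partial_ig\qquad(k\ge0).
\]

Call $k+\sum_jk_j$ the length of a product $g^{[k]}\prod_jg_j^{k_j}$. The monomials in a product of length $\lambda$ have $u$-degree at least $\lambda$ and $w$-degree at most $d\lambda$. So a non-zero product has length at most $(\ell-1)\sum_iu_i$. The product of length $0$ is $1\ne0$.

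Choose a non-zero product $P=g^{[k]}\prod_jg_j^{k_j}$ of maximal length $\lambda$, and among these one with maximal $k$. Then $g_jP=0$ for all $j$, and $g^{[k+1]}\prod_jg_j^{k_j}=0$. Applying $\partial_i$ to the last equation gives
\[
0=P\,\partial_ig+\sum_{j:\,k_j>0}k_j\Big(g^{[k+1]}g_j^{k_j-1}\prod_{j'\ne j}g_{j'}^{k_{j'}}\Big)\partial_ig_j .
\]
The products in parentheses have length $\lambda$, so they vanish by the choice of $k$. Thus $\mathfrak aP=0$, and in particular $y_i^rP=0$ for all $i$. Every monomial of $P$ therefore has all its exponents at least $\ell-r$. Hence
\[
(\ell-r)\sum_{i\in I}w_i\le d\lambda\le d(\ell-1)\sum_{i\in I}u_i.
\]
Divide by $d\ell$ and let $\ell\to\infty$.
\end{proof}

A monomial as in Proposition \ref{prop:weights} has total degree at least $2$, so it involves a variable with index in $I$. We use this in both applications.

\begin{cor}\label{cor:key}
For all $k\ge0$, we have $b_k+\alpha_{J_k}\ge(k+1)\alpha$.
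\end{cor}
\begin{proof}
Let $I$ be the complement of $J_k$, and put $u_i=\lceil k\alpha_i\rceil-k\alpha_i$. This number is positive on $I$ and zero on $J_k$. For a monomial as in Proposition \ref{prop:weights}, the sum $\sum_{i\in I}u_i\beta_i=\sum_{i=1}^n\lceil k\alpha_i\rceil\beta_i-k$ is a positive integer. So $b_k-k\alpha=\sum_{i\in I}u_i\ge\alpha_I=\alpha-\alpha_{J_k}$.
\end{proof}

Inequalities like Corollary \ref{cor:key} are familiar from Landau--Ginzburg orbifolds, and this one can also be deduced from the weighted upper bound for minimal exponents in \cite{CDM}.

\begin{proof}[Proof of Main Theorem \ref{mthm4}]
Put $\theta_i=w_i/e-\lfloor w_i/e\rfloor$ and $\theta=d/e+\lfloor1-d/e\rfloor$. Then $\theta$ is the representative of $d/e$ modulo $\ZZ$ in $(0,1]$. We have $\theta_i>0$ for $i\in I$, while $\theta_j\equiv0$ or $\theta_j\equiv\theta$ modulo $\ZZ$ for $j\notin I$.

Let $x^\beta$ be as in Proposition \ref{prop:weights}. Since $\sum_{i=1}^n\theta_i\beta_i\equiv\theta$, the positive number $\sum_{i\in I}\theta_i\beta_i$ is congruent to $\theta$ or to $0$. In both cases it is at least $\theta$. Now apply the proposition with $u_i=\theta_i/\theta$.
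\end{proof}

\section{The case of good reduction}\label{sec:good}

In this section $L$, $f$ and $h$ are as in Main Theorem \ref{mthm2}, and $F=f+h$.

\subsection{Distribution of values on a cell}

\begin{lem}\label{lem:cell}
Let $\mathcal C$ be a cell of level $\rho$. Suppose that $h=0$ or $\rho>0$. Then the image under $F$ of the Haar measure on $\mathcal C$ is invariant under translation by $\varpi^{\lfloor\rho\rfloor+1}\cO$.
\end{lem}
\begin{proof}
In normalized coordinates, $\tau^{-d}F$ is a polynomial with integral coefficients and reduction $\bar f$. Choose $i$ such that $\partial_i\bar f$ does not vanish at the common reduction of the points of $\mathcal C$. Let $x\ne x'$ be points of $\mathcal C$ that differ only in the $i$-th coordinate. Taylor's formula in normalized coordinates gives
\[
\ord\big(F(x)-F(x')\big)=j+\ord(x_i-x'_i),\qquad j=\rho-\rho\alpha_i.
\]
In particular, $j\in\ZZ$.

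Fix all coordinates except $x_i$. Then $x_i$ runs through a coset of $\varpi^b\cO$, where $b=\lfloor\rho\alpha_i\rfloor+1$, and $F$ takes its values in one coset of $\varpi^{b+j}\cO$. For each $m\ge b$, the map $F$ induces an injection from the classes modulo $\varpi^m$ in the first coset to the classes modulo $\varpi^{m+j}$ in the second. Both sets have $q^{m-b}$ elements. So the image measure is uniform on the second coset. Since $b+j=\lfloor\rho\rfloor+1$, Fubini's theorem finishes the proof.
\end{proof}

On $B_k$ we write $x_i=\varpi^{\lceil k\alpha_i\rceil}u_i$ with $u\in\cO^n$. If $h=0$ or $k\ge1$, then
\begin{equation}\label{eq:box}
F(x)\equiv\varpi^kf_k(u)\pmod{\varpi^{k+1}}.
\end{equation}
Indeed, a monomial of $F$ that does not belong to $f_k$ acquires a power of $\varpi$ with exponent greater than $k$.

\subsection{Proof of Main Theorem \ref{mthm2}}
If $\rho<k$, then $\lfloor\rho\rfloor+1\le k$. The character $y\mapsto\psi(zy)$ is non-trivial on $\varpi^k\cO$. By Lemma \ref{lem:cell}, the cells of level less than $k$ contribute zero, so only $B_k$ remains. Now \eqref{eq:box} gives \eqref{eq:exact}.

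Each cell lies in one residue class, the cells in $\varpi\cO^n$ have positive level, and $B_k\subset\varpi\cO^n$ for $k\ge1$. So the same argument proves the assertions on $Y$ and $h$.

Put $\phi(\gamma)=(1/\gamma-1)q^{\gamma-1/2}$. By Lemma \ref{lem:restr}(2), Proposition \ref{prop:finite}(2) and Corollary \ref{cor:key},
\[
|E_f(z)|\le q^{-b_k-\alpha_{J_k}}\prod_{i\in J_k}\phi(\alpha_i)\le q^{-(k+1)\alpha}\prod_{i\in J_k}\phi(\alpha_i).
\]
We have $\phi(1/2)=1$ and $\phi(\gamma)\phi(1-\gamma)=1$. By \eqref{eq:pair}, the factors with $\alpha_i>1/2$ cancel against distinct factors with $\alpha_i<1/2$. So the product is at most $c(q)$, which proves \eqref{eq:const}.

Finally, let $\alpha_i<1/2$ and put $x=1/\alpha_i-1>1$. Then $\phi(\alpha_i)\le1$ if and only if $q\ge x^2\cdot x^{4/(x-1)}$. The last factor is at most $\exp(4)<55$. \qed

\subsection{Proof of Main Theorem \ref{mthm3}}
Put $t=q^{-s}$. Let $N_k$ be the number of zeros of $\bar f_k$ in $\FF_q^{J_k}$. If $\chi$ is trivial on $1+\varpi\cO$, we view it as a character of $\FF_q^\times$, set $\chi(0)=0$, and put
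\[
T_k(\chi)=\sum_{u\in\FF_q^{J_k}}\chi\big(\bar f_k(u)\big).
\]

\begin{prop}\label{prop:zeta}
If $\chi$ is non-trivial on $1+\varpi\cO$, then $\cZ_{f,\chi}=0$. For the other non-trivial characters,
\[
\cZ_{f,\chi}(s)=\frac{\sum_{k=0}^{d-1}q^{-b_k-n_k}\,T_k(\chi)\,t^k}{1-q^{-|w|}t^d}.
\]
For the trivial character, $(q-t)\cZ_{f,\triv}(s)=q-1-(1-t)U(t)$, where
\[
U(t)=\frac{\sum_{k=0}^{d-1}q^{-b_k}(q^{1-n_k}N_k-1)\,t^k}{1-q^{-|w|}t^d}.
\]
\end{prop}
\begin{proof}
The coefficient of $t^k$ in $\cZ_{f,\chi}$ is the integral of $\varphi_k\circ f$, where $\varphi_k(y)=\chi(\ac y)$ if $\ord y=k$, and $\varphi_k(y)=0$ otherwise.

Suppose that $\chi$ is non-trivial on $1+\varpi\cO$. Then $\varphi_k$ has mean zero on each coset of $\varpi^{k+1}\cO$. By Lemma \ref{lem:cell}, only $B_{k+1}$ contributes, and there $\varphi_k\circ f=0$.

For the other non-trivial characters, $\varphi_k$ has mean zero on each coset of $\varpi^k\cO$. Only $B_k$ contributes, and \eqref{eq:box} gives the coefficient $q^{-b_k-n_k}T_k(\chi)$. The formula follows, since $J_{k+d}=J_k$ and $b_{k+d}=b_k+|w|$.

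Let $M_k=\vol\{\ord f\ge k\}$. The same argument, applied to the function $q\mathbf 1_{\varpi^{k+1}\cO}-\mathbf 1_{\varpi^k\cO}$, shows that $qM_{k+1}-M_k$ is the coefficient of $t^k$ in $U$. So $P=\sum_kM_kt^k$ satisfies $(q-t)P=q+tU$. It remains to use $\cZ_{f,\triv}=P-(P-1)/t$.
\end{proof}

A non-zero residue class is a cell of level $0$, and $f$ maps it uniformly onto a residue class. Consequently, passing to a general $Y$ does not change the poles of $(q-t)\cZ_{f,\triv}$, or of $\cZ_{f,\chi}$ for $\chi\ne\triv$, if $0\in Y$. It removes them if $0\notin Y$.

\begin{proof}[Proof of Main Theorem \ref{mthm3}]
By Proposition \ref{prop:zeta}, all poles in question are simple and satisfy $|t|=q^\alpha$. Both numerators have degree less than $d$, so each fraction has a pole unless its numerator is zero.

(1) Since $0<\alpha_i<1$, we have $J_{d-1}=\emptyset$ and $b_{d-1}=|w|$. The coefficient of $t^{d-1}$ in the numerator of $U$ is therefore $q^{-|w|}(q-1)\ne0$. So $U$ has a pole, and the factor $1-t$ does not cancel it.

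(2) The norm of an unramified extension is surjective on principal units. So we may assume that $\chi$ is trivial on $1+\varpi\cO$. Put $o=d(\chi)$. If $o\nmid d$, the action of the multiplicative group shows that all $T_k$ vanish over every extension. In this case $o$ divides the order of no eigenvalue, since the monodromy has order dividing $d$. So we assume that $o\mid d$.

As $J_k=J_{\gcd(k,d)}$, it suffices to consider divisors $k$ of $d$. Put $X_k=\{\bar f_k=1\}\subset\AA^{J_k}$. The group $\mu_d$ acts on $X_k$, and $X_k\times\GG_m$ is a $\mu_d$-torsor over $\{\bar f_k\ne0\}$. This torsor trivializes the pull-back under $\bar f_k$ of the Kummer sheaf of $\chi$. By Proposition \ref{prop:finite}(2) and duality, non-trivial characters of $\mu_d$ occur in $H^*_c(X_k)$ only in degree $n_k-1$. The K\"unneth formula and the trace formula thus give
\[
T_k(\chi\circ N_{\FF_{q^a}/\FF_q})=\pm(q^a-1)\operatorname{Tr}\big(\mathrm{Frob}^a\mid H_c^{n_k-1}(X_k)_\eta\big),
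\]
where the subscript denotes the isotypic part for a character $\eta$ of $\mu_d$ of order $o$. So there is no pole over any unramified extension if and only if these isotypic parts vanish for all $k\mid d$.

Let $\zeta$ generate $\mu_d$. By \cite[Theorem 3.2]{DL}, the alternating trace of $\zeta^j$ on $H_c^*(X_k)$ is the Euler characteristic of the fixed locus, which is $X_{\gcd(j,k)}$. By Proposition \ref{prop:finite}(2), the Euler characteristic of $X_j$ is $1-\prod_{i\in J_j}(1-1/\alpha_i)$. For $j\mid d$, write this number as $\sum_{v\mid j}c_v$. In the rational representation ring of $\mu_d$ we then have
\[
\sum_i(-1)^i[H_c^i(X_k)]=\sum_{v\mid k}\frac{c_v}v\,\big[\overline\QQ_\ell[\mu_d/\langle\zeta^v\rangle]\big],
\]
because both sides have the same character. Hence
\[
\dim H_c^{n_k-1}(X_k)_\eta=\pm\sum_{o\mid v\mid k}c_v/v.
\]
By induction on $k$, these numbers all vanish if and only if $c_v=0$ whenever $o\mid v\mid d$.

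The same computation applies to the complex Milnor fibre. It shows that a root of unity of order $o'>1$ is a monodromy eigenvalue with multiplicity $\pm\sum_{o'\mid v\mid d}c_v/v$. By descending induction on $o'$, these numbers vanish for all multiples $o'$ of $o$ if and only if $c_v=0$ whenever $o\mid v\mid d$. The two conditions agree.
\end{proof}

\section{The case of arbitrary primes}\label{sec:bad}

In this section $L=\QQ_p$, the polynomial $f$ is as in Main Theorem \ref{mthm1}, and $e=\ord\Delta_f$. For some $r$ and every $i$, we can write
\begin{equation}\label{eq:null}
p^ex_i^r=\sum_ja_{ij}\,\partial_jf,
\end{equation}
where $a_{ij}\in\ZZ_p[x]$ is $w$-homogeneous of degree $rw_i-d+w_j$.

\subsection{Reduction to a box}

\begin{lem}\label{lem:flow}
Let $\ord z=-(k+1+e)$ with $k\ge0$. If $\mathcal C$ is a cell of level $\rho<k-\frac1{p-1}$, then $\int_{\mathcal C}\psi(zf)\,|dx|=0$.
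\end{lem}
\begin{proof}
Choose $i$ such that $\ord x_i=\rho\alpha_i$ on $\mathcal C$. Then $\xi=x_i^{-r}\sum_ja_{ij}\partial_j$ is a derivation of $\ZZ_p[x,1/x_i]$. It lowers $w$-degrees by $d$, and $\xi f=p^e$.

For $y,y'\in\mathcal C$, put $D(y,y')=\min_j(\ord(y_j-y_j')-\rho\alpha_j)$. Let $P\in\ZZ_p[x,1/x_i]$ be homogeneous of degree $\delta$. In normalized coordinates $X_i$ is a unit, so
\begin{equation}\label{eq:lip}
\ord P(y)\ge\rho\delta/d,\qquad\ord\big(P(y)-P(y')\big)\ge\rho\delta/d+D(y,y').
\end{equation}
Define the flow of $\xi$ at time $p^k$ by
\[
\sigma(y)_j=y_j+\sum_{l\ge1}\frac{p^{kl}}{l!}\,(\xi^lx_j)(y).
\]
Put $\epsilon=k-\rho-1/(p-1)>0$. The function $\xi^lx_j$ has degree $w_j-ld$, and $\ord(l!)\le l/(p-1)$. By \eqref{eq:lip}, the $l$-th term has valuation at least $\rho\alpha_j+l\epsilon$. The difference of its values at $y$ and $y'$ has valuation at least $\rho\alpha_j+l\epsilon+D(y,y')$.

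So the series converges, $\sigma(\mathcal C)\subset\mathcal C$, and $D(\sigma y,\sigma y')=D(y,y')$. Thus $\sigma$ permutes the finitely many $D$-balls of any given radius in $\mathcal C$. These balls have equal volume, so $\sigma$ preserves the Haar measure.

By the Leibniz rule, $f\circ\sigma=\sum_{l\ge0}p^{kl}\xi^lf/l!=f+p^{k+e}$. The integral is therefore unchanged when multiplied by $\psi(zp^{k+e})$, which is not $1$.
\end{proof}

\begin{cor}\label{cor:box}
Let $\ord z=-(k+1+e)$ with $k\ge0$.
\begin{enumerate}
\item For every $p$, we have $|E_f(z)|\le p^{2\alpha}\,p^{-(k+1)\alpha}$.
\item If $p>d$, then $E_f(z)=\int_{B_k}\psi(zf)\,|dx|$. If moreover $k\ge1$, then $E_{f,Y}(z)$ is $E_f(z)$ or $0$, according as $0\in Y$ or not.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Lemma \ref{lem:flow}, $|E_f(z)|\le\vol B_{k-1}\le p^{-(k-1)\alpha}$.

(2) The level $\rho$ of a cell lies in $w_i^{-1}\ZZ$ for some $i$, and $w_i<d\le p-1$. So $\rho<k$ implies $\rho<k-1/(p-1)$. For the last assertion, recall that each cell lies in one residue class and that $B_k\subset p\ZZ_p^n$.
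\end{proof}

\subsection{Some auxiliary results}
The volume of $B_k$ can exceed the desired bound $p^{-(k+1)\alpha}$ by a factor as large as $p^{\alpha_{J_k}}$. We recover this factor from the following property.

\begin{defn}
Let $J\subset\{1,\dots,n\}$. A polynomial $g$ over a local field $L$ is \emph{$J$-regular} if it is $w$-homogeneous of degree $d$ and satisfies the following condition. For every integral point $u\in\overline L{}^n$ such that $u_i$ is a unit for some $i\in J$, there is an index $j$ with $\ord\partial_jg(u)<0$.
\end{defn}

\begin{lem}\label{lem:regular}
Let $\ord z=-(k+1+e)$ with $k\ge0$. Then
\[
g(u)=z\,f\big(p^{\lceil k\alpha_1\rceil}u_1,\dots,p^{\lceil k\alpha_n\rceil}u_n\big)
\]
is $J_k$-regular.
\end{lem}
\begin{proof}
Let $u$ be integral, with $u_i$ a unit for some $i\in J_k$. Put $x_j=p^{\lceil k\alpha_j\rceil}u_j$. Then $\ord x_j\ge k\alpha_j$ for all $j$, with equality for $j=i$. By \eqref{eq:null}, some $j$ satisfies $\ord\partial_jf(x)\le e+k-k\alpha_j$. For this $j$,
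\[
\ord\partial_jg(u)\le\lceil k\alpha_j\rceil-k\alpha_j-1<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sublevel}
Let $P\in\ZZ_p[u_1,\dots,u_n]$ have degree at most $d$ and non-zero reduction. For real $s>0$, the set $\{u\in\ZZ_p^n\mid\ord P(u)\ge ns\}$ has volume at most $nd\,p^{-s/d}$.
\end{lem}
\begin{proof}
Let $n=1$. Over $\overline\QQ_p$, the polynomial $P$ is a unit times a product of at most $d$ linear factors of Gauss norm $1$. If $\ord P(u)\ge s$, then some factor has valuation at least $s/d$ at $u$. Its leading coefficient is then a unit, so this confines $u$ to a set of diameter at most $p^{-s/d}$.

For $n>1$, view $P$ as a polynomial in $u_n$ and choose a coefficient with non-zero reduction. By induction, this coefficient has valuation less than $(n-1)s$ outside a set of volume at most $(n-1)d\,p^{-s/d}$. On each remaining line, divide $P$ by its content and apply the case $n=1$.
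\end{proof}

\begin{prop}\label{prop:sqrt}
There are $M_1$ and $c_1$, depending only on $w$ and $d$, such that
\[
\Big|\int_{\ZZ_p^n}\psi(g)\,|du|\Big|\le c_1\,p^{-\#J/2}
\]
for all $p>M_1$, all $J$ and all $J$-regular polynomials $g$ over $\QQ_p$.
\end{prop}
\begin{proof}
Put $\nu=n^2d$, and assume that $p>d$.

Suppose first that $g$ has a coefficient of valuation less than $-\nu$. Average over the substitutions $u_i\mapsto\lambda^{w_i}u_i$ with $\lambda\in1+p\ZZ_p$. Since $\lambda^d$ is uniformly distributed on $1+p\ZZ_p$, the set $\{\ord g\le-2\}$ contributes zero. By Lemma \ref{lem:sublevel} with $s=nd$, its complement has volume at most $nd\,p^{-n}$. This is sufficient.

It remains to treat polynomials whose coefficients have valuation at least $-\nu$. We first do this over $\FF_p(\!(t)\!)$. There, an additive character that is trivial on $\cO$ but not on $t^{-1}\cO$ has the form $y\mapsto\Psi(\res(ay))$, where $a$ is a unit and $\res$ is the coefficient of $t^{-1}$. We absorb $a$ into $g$. Write $u_i=\sum_{0\le l<\nu}u_{il}t^l$ and put $W=\res g(u)$. The integral is the average of $\Psi(W)$ over $\FF_p^{n\nu}$.

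The polynomial $W$ is homogeneous of degree $d$ if $u_{il}$ is given weight $w_i$. Its derivative with respect to $u_{jl}$ is the coefficient of $t^{-1-l}$ in $\partial_jg(u)$. At a critical point of $W$ over $\overline\FF_p$, all $\partial_jg(u)$ are therefore integral. By $J$-regularity, $u_{i0}=0$ for all $i\in J$. So the critical locus has codimension at least $\#J$. Proposition \ref{prop:finite}(1) bounds the integral by $c(n\nu,d)\,p^{-\#J/2}$.

We now transfer this bound to $\QQ_p$. The condition of $J$-regularity is a first-order property of the coefficients of $g$ in the valued field $\overline L$. The theory of algebraically closed non-trivially valued fields eliminates quantifiers \cite{Robinson}. So this property is given by a quantifier-free formula, the same one in every characteristic. Consequently the following is a definable set:
\[
\mathcal X=\{(\pi,g)\mid\ord\pi=1,\ g\text{ is $J$-regular},\ \pi^\nu g\text{ has integral coefficients}\}.
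\]
Apply Theorem \ref{thm:transfer} to $H=\big(\int_{\cO^n}\psi'(\pi g)\,|du|\big)^2$, with $b=\#J$. Over $\QQ_p$, take $\pi=p$ and $\psi'(y)=\psi(y/p)$. The data $\mathcal X$ and $H$ depend only on $w$, $d$ and $J$, and there are finitely many $J$.
\end{proof}

When \eqref{eq:defect} vanishes, there is no spare power of $p$ to absorb $c_1$. We treat this case directly.

\begin{lem}\label{lem:morse}
Let $J=J_k$, and suppose that $\alpha_J=\#J/2$. Then every $J$-regular polynomial $g$ over $\QQ_p$ satisfies $|\int_{\ZZ_p^n}\psi(g)\,|du||\le p^{-\#J/2}$.
\end{lem}
\begin{proof}
Let $\gamma\ge1/2$ with $\emptyset\ne V_\gamma\subset J$. The matrix
\[
A_\gamma=(\partial_i\partial_jg)_{i\in V_\gamma,\ j\in V_{1-\gamma}}
\]
has constant entries, and it is square by \eqref{eq:defect}. By Lemma \ref{lem:restr}(1) and $J$-regularity, $uA_\gamma$ is non-integral for every primitive $u\in\ZZ_p^{V_\gamma}$. So all elementary divisors of $A_\gamma$ have negative valuation. Hence, for every vector $c$,
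\begin{equation}\label{eq:block}
\vol\{y\in\ZZ_p^{V_{1-\gamma}}\mid A_\gamma y+c\text{ is integral}\}\le p^{-\#V_\gamma}.
\end{equation}

Put $G=\{i\in J\mid\alpha_i>1/2\}$ and $V=J\cap V_{1/2}$, so that $\#J=2\#G+\#V$. For reasons of degree,
\[
g=\sum_{i\in G}u_i\,\partial_ig+g_0,
\]
where each $\partial_ig$ with $i\in G$ involves only variables $u_j$ with $\alpha_j<1/2$. The polynomial $g_0$ does not involve the variables indexed by $G$. If $V\ne\emptyset$, it is quadratic in those indexed by $V$, with Hessian $A_{1/2}$.

Fix the variables outside $G\cup V$. Integration over the variables indexed by $V$ gives a Gauss integral. Its squared absolute value is at most $\vol\{y\mid A_{1/2}y\text{ is integral}\}\le p^{-\#V}$. Integration over those indexed by $G$ gives the characteristic function of the set $\Sigma$ on which $\partial_ig$ is integral for all $i\in G$.

For $\gamma>1/2$, the vector $(\partial_ig)_{i\in V_\gamma}$ is $A_\gamma\,(u_j)_{j\in V_{1-\gamma}}$ plus a vector of polynomials in the $u_j$ with $\alpha_j<1-\gamma$. Integrate over the blocks $V_{1-\gamma}$ in decreasing order of weight, using \eqref{eq:block} each time. This gives $\vol\Sigma\le p^{-\#G}$, and the lemma follows.
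\end{proof}

\subsection{Proof of Main Theorem \ref{mthm1}}
Put $M=\max\{d,M_1,c_1^{2d}\}$ and $C=\prod_{p\le M}p^{2\alpha}$.

Let $p>M$, let $\ord z=-(k+1+e)$ with $k\ge0$, and let $g$ be as in Lemma \ref{lem:regular}. We claim that
\[
\Big|\int_{\ZZ_p^n}\psi(g)\,|du|\Big|\le p^{-\alpha_{J_k}}.
\]
If $\alpha_{J_k}=n_k/2$, this is Lemma \ref{lem:morse}. Otherwise $n_k/2-\alpha_{J_k}\ge1/(2d)$ by \eqref{eq:defect}, and the claim follows from Proposition \ref{prop:sqrt}, since $p>c_1^{2d}$. By Corollaries \ref{cor:box}(2) and \ref{cor:key},
\[
|E_f(z)|\le p^{-b_k-\alpha_{J_k}}\le p^{-(k+1)\alpha}=|\Delta_fz|^{-\alpha}.
\]
Together with the assertion on $Y$ in Corollary \ref{cor:box}(2), this proves part (2).

Now let $p$ be any prime, let $p\nmid a$ and let $m\ge1$. Put $C_p=p^{2\alpha}$ if $p\le M$, and $C_p=1$ otherwise. Then
\[
|E_f(a/p^m)|\le C_p\big(p^m/\gcd(p^m,\Delta_f)\big)^{-\alpha}.
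\]
For $m\le e$ this follows from the trivial bound. For $m>e$ it is the estimate above if $p>M$, and Corollary \ref{cor:box}(1) if $p\le M$. Multiplying over $p^m\,\|\,N$ proves part (1). \qed

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Let $m=jd$ with $j\ge1$. Then $J_{m-1}=\emptyset$ and $b_{m-1}=j|w|$. By \eqref{eq:exact}, $E_f(a/K^d)=K^{-|w|}$ for every $K$ prime to $\Delta_f$. For a positive integer $b$ we have $\Delta_{bf}=b\Delta_f$. So, with $N=bK^d$,
\[
E_{bf}(1/N)=\big(N/\gcd(N,\Delta_{bf})\big)^{-\alpha}.
\]
Thus the bound of Main Theorem \ref{mthm1} with constant $1$ is attained, with $N/\gcd(N,\Delta_{bf})$ and $\gcd(N,\Delta_{bf})$ independently large.

Next, let $f=\sum_ix_i^d$, $q=r^2$ and $d\mid r+1$. Choose $\Psi$ trivial on $\FF_r$. The Gauss sums of the non-trivial characters of order dividing $d$ then all equal $r$, so $\sum_{x\in\FF_q}\Psi(x^d)=(d-1)r$. Hence equality holds in \eqref{eq:const} for some $z$ of valuation $-1$ if $c(q)>1$, and for $\ord z=-d$ if $c(q)=1$.
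\end{example}

\begin{example}\label{ex:stechkin}
For $f=x^d$, Shparlinski \cite{Shp} proved Stechkin's conjecture that $|E_f(a/N)|\,N^{1/d}$ is bounded independently of $d$. The analogous statement fails in two variables, even for $N$ prime to $\Delta_f$.

Let $\mathcal P$ be the set of primes $p\equiv3\pmod4$ in $[T,2T]$, with $T$ large. Put $d=\prod_{p\in\mathcal P}(p-1)/2$, which is odd, and let $f=x^2y+y^d$. Then $w=((d-1)/2,1)$ and $\alpha>1/2$. No $p\in\mathcal P$ divides $2d$, so none divides $\Delta_f$. Modulo such a prime, $y^d$ is the Legendre symbol of $y$. Summing over $x$ first, we find for a quadratic non-residue $a$ that
\[
E_f(a/p)=p^{-1}+p^{-1/2}(1-p^{-1})\sin(2\pi a/p).
\]
By the P\'olya--Vinogradov inequality, there is a non-residue $a=p/4+O(\sqrt p\log p)$. For this choice, $p^{\alpha}E_f(a/p)\ge1+\frac12p^{-1/2}$. So for $N=\prod_{p\in\mathcal P}p$ and a suitable $a$,
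\[
N^\alpha|E_f(a/N)|\ge\prod_{p\in\mathcal P}\Big(1+\tfrac12p^{-1/2}\Big),
\]
and the right side tends to infinity with $T$.
\end{example}

\begin{example}
Main Theorem \ref{mthm3}(1) can fail with bad reduction. Let $p\equiv2\pmod3$. Cubing permutes $\FF_p$, so \eqref{eq:exact} gives $E_{x^3}(a/p^m)=0$ for positive $m\equiv1\pmod3$. For $f=x_1^3+px_2^3+p^2x_3^3$, it follows that $E_f(a/p^m)=0$ for all $m\ge1$. So $f$ maps the Haar measure of $\ZZ_p^3$ to that of $\ZZ_p$, and $(p^{s+1}-1)\cZ_{f,\triv}(s)$ has no pole.
\end{example}

\end{document}
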